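\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}

\newcommand{\proj}{\mathbf P}
\newcommand{\rarr}{\rightarrow}
\newcommand{\oh}{{\mathcal{O}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Or}{\mathbf{O}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pt}{\mathrm{pt}}

\newcommand{\bpf}{\noindent {\em Proof.} }
\newcommand{\epf}{\qed \vspace{+10pt}}

\begin{document}
\begin{center}{\bf The Equivariant Chow Rings of the
Quaternionic Forms of $\SO(2m)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
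\end{center}
\begin{center} {}
\end{center}

\pagestyle{plain}
\setcounter{section}{-1}
\section{\bf{Introduction}}
Let $\G$ be a linear algebraic group over a field $k$. The Chow ring
$A^*(B\G)$, introduced by B. Totaro [T], is the ring of characteristic
classes of $\G$-torsors. It is known for the split special orthogonal
groups. Let $n=2m\geq 4$ and
$\Omega=\Z[c_2,\ldots,c_n]/(2c_{odd})$. Then
\begin{equation}\label{split}
A^*(B\SO(n))=\Omega[y]/\big(yc_{odd},\ y^2-(-1)^m4^{m-1}c_n\big),
\end{equation}
where $y$ is the class of Edidin and Graham [EG1]. It restricts to
$2^{m-1}x_1\cdots x_m$ on a maximal torus. R. Pandharipande [P] proved
(\ref{split}) for $n=4$ over $\mathbb{C}$. R. Field [F] proved it for
all $n$. L. A. Molina Rojas and A. Vistoli [MV] extended it to all fields
of characteristic not $2$, and N. Karpenko [K] to characteristic $2$.

Assume $\mathrm{char}(k)\neq 2$. The forms of $\SO(n)$ over $k$ are the
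groups $\G=\SO(\cA,\sigma)$, where $\cA$ is a central simple algebra of
degree $n$ and $\sigma$ is an orthogonal involution (see [KMRT]). We
compute $A^*(B\G)$, for all $n$, $k$ and $\sigma$, when $\cA=M_m(Q)$ for a
quaternion division algebra $Q$. The easier case of split $\cA$ is noted
in section \ref{conic}. Over a local or global field the index of $\cA$
is at most $2$, so every form is covered there, including the real
groups $\SO^*(2m)$. Algebras of index at least $4$ and fields of
characteristic $2$ are not treated.

Some notation is needed. Let
$$S=\Z[c_2,c_4,\ldots,c_n], \qquad S^{(2)}=\Z[c_2^2,c_4^2,\ldots,c_n^2],$$
and let $a\mapsto \bar a$ be the projection $\Omega\rarr S$ which kills
$c_{odd}$. Let $\partial$ be the derivation of $\Omega$ with
$\partial c_{2i}=c_{2i-1}$ and $\partial c_{odd}=0$ (where $c_1=0$). Set
$$\Lambda_+=2S+\partial\Omega,\qquad \Lambda=S^{(2)}+\Lambda_+,\qquad
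P=\Lambda/\Lambda_+=S^{(2)}/2.$$
$\Lambda$ is a subring of $\Omega$. Let $\delta$ be the discriminant of
$\sigma$ and let $K=k[t]/(t^2-\delta)$. There are three cases:
\begin{enumerate}
\item[(a)] $K$ is a field which does not split $Q$.
\item[(b)] $K=k\times k$. Set $d=m$.
\item[(c)] $K$ is a field which splits $Q$. Set $d=m+1$.
\end{enumerate}
View $c_{2i}$ as the $i^{th}$ elementary symmetric function of
$b_1,\ldots,b_m$, and let $p_r=\sum b_i^r\in S$. In cases (b) and (c),
define
$$J=\begin{cases} S/(S^{(2)}+2S) & d \text{ odd},\\
S/(S^{(2)}+2S+\sum_{r\ odd}S^{(2)}p_r) & d \text{ even}.\end{cases}$$

\begin{tm}
Let $\cA$ have index $2$, and assume $m\geq 3$ in case (b). As an
$S^{(2)}$-module,
$$A^*(B\G)=\Lambda\oplus P\theta\oplus
\begin{cases}
0 & \text{(a)},\\
\eta(J)\oplus 2yS & \text{(b), $m$ odd},\\
\eta(J)\oplus y(S^{(2)}+2S) & \text{(b), $m$ even},\\
\eta(J) & \text{(c), $m$ even},\\
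\eta(J)\oplus Pz & \text{(c), $m$ odd}.
\end{cases}$$
The classes $\theta$ and $z$ have degrees $3$ and $m+1$ and generate free
$P$-modules. $\eta(J)$ is a copy of $J$ with degrees raised by $d-1$.
Restriction to $\bar k$ kills $\theta$, $z$ and $\eta(J)$, and identifies
the other summands with the subgroups of (\ref{split}) of the same name.

If $d$ is even, let $w$ denote $y$ in case (b) and $z$ in case (c). Then
$$w\cdot \partial a=\eta(\bar a)\quad (a\in\Omega),\qquad
w\cdot\theta=\eta(c_4).$$
Every other product of two elements taken from $2S$, $\partial\Omega$,
$2yS$, $\eta(J)$, $\{\theta\}$, $\{w\}$ lies in the sum of $\Lambda$ and
the $y$-summand, and so is determined by (\ref{split}).
\end{tm}

The excluded case is the direct analogue of the group in [P]. Let $f$ be
the second Chern class of one of its two irreducible $3$-dimensional
representations.

\begin{tm}
Let $\cA$ have index $2$, let $m=2$, and let $K=k\times k$. Then
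$$A^*(B\G)=\Lambda\oplus f(S^{(2)}+2S)\oplus \F_2[f,c_4^2]\,\theta,$$
and the last summand is the kernel of restriction to $\bar k$. The
products are given by
$f^2=(2c_2)f-c_2^2+4c_4$, by $\theta^2=\Lambda_+\theta=0$, and by
$$f\cdot\partial(c_2^ic_3^jc_4^l)=\partial(c_2^{i+1}c_3^jc_4^l)+
\begin{cases} f^{i+1}c_4^{l-1}\theta & j=0 \text{ and } l\text{ odd},\\
0&\text{otherwise.}\end{cases}$$
\end{tm}

\noindent In both theorems, $\Lambda$ is the image of
$A^*(B\Or(\cA,\sigma))$. The class $\theta$ shows that restriction to
$\bar k$ is never injective in index $2$.

The proof compares $B\G$ with $B\G\times C$, where $C$ is the conic of
$Q$. The product is handled by the stratification of [MV]. The cokernel of
the push-forward to $B\G$ is the modified Chow group used by Karpenko and
Merkurjev [KM] to study the variety $\SL_1(D)$. The class $\theta$ comes
from the point class of $\SL_1(Q)$, whose motive was computed by
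E. Shinder [S]. The kernel of the push-forward is found by restricting to
diagonal forms.

\section{\bf{Skew-Hermitian Forms}}
Chow groups of quotient stacks are defined as in [EG2]. The
{\em geometric image} of a class is its restriction to $\bar k$.

A {\em discriminant} on a smooth quotient stack $M$ is a nowhere vanishing
section $disc$ of the square of a line bundle. Let $M^\delta\rarr M$ be
the double cover $disc=\delta t^2$. A class on $M^\delta$ is
{\em basic} if it is pulled back from $M$. Discriminants multiply on
products. Let $a*b$ be the push-forward of $a\times b$ along the double
cover
$$M_1^{\delta_1}\times M_2^{\delta_2}\rarr
(M_1\times M_2)^{\delta_1\delta_2}.$$
By base change, $a*1$ is pulled back from $M_1$. Hence $a*b$ is basic if
either $a$ or $b$ is. The same terms are used after taking the product
with $C$.

A {\em $Q$-bundle} of rank $m$ is a locally free right
$Q\otimes\oh$-module of rank $m$. Let $U_m$ be the variety of invertible
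skew-hermitian $m\times m$ matrices $h$ over $Q$, with discriminant
$(-1)^m\Nrd(h)$. It is open in an affine space. The stack
$B_m=[U_m/\GL_m(Q)]$ classifies $Q$-bundles $E$ with a non-degenerate
skew-hermitian form. Since $\sigma$ is adjoint to such a form,
$$X:=B_m^\delta=B\G.$$
In case (b) we take $\delta=1$. Note that $B_0^\delta=\Spec K$.

The scalar $(-1)^m\delta$ is a reduced norm from $Q$, and every quaternion
is a product of two pure quaternions. So $U_j^\delta$ has a rational point
for all $j\geq 2$ with $j\equiv m \bmod 2$. A rational point of $U_2^1$
gives a {\em stabilization} map $B_m^\delta\rarr B_{m+2}^\delta$.

For any $Z$, let $x\mapsto x_C$ be the pull-back to $Z\times C$, and let
$\tr$ be the push-forward from $Z\times C$. Its image is the ideal of
{\em transfers}. Define
$$R(Z)=A^*(Z)/\tr A^*(Z\times C).$$
Let $N_*(k')\subset K_*^M(k')$ be the subgroup generated by norms from
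closed points of $C_{k'}$. Then $N_*$ and $\bar K_*=K^M_*/N_*$ are cycle
modules ([R], \S 7). Let $R_i(Z)$ be the homology of Rost's cycle
complexes with coefficients in $\bar K_*$, taken at the terms $\bar K_i$.
Thus $R_0=R$. These groups have long exact localization sequences, and
they satisfy homotopy invariance and the projective bundle formula (see
[R], and [G] for stacks). Call $Z$ {\em negligible} if $Q$ splits at all
of its points. Then $R_*(Z)=0$. For example, the variety of non-zero
non-units of $Q$ is negligible.

\begin{lm}\label{frame}
Let $E$ be a $Q$-bundle of rank $m$ on $Z$ with frame bundle $Fr$. Then
$R(Fr)=R(Z)/(c_4(E),c_8(E),\ldots,c_{4m}(E))$.
\end{lm}
\bpf Removing the zero section of $E$ kills $c_{4m}(E)$. Outside a
negligible set, a non-zero vector spans a trivial $Q$-subbundle of rank
$1$. The quotient has the same Chern classes as $E$, and $Fr$ is an affine
bundle over its frame bundle. Use induction.
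\epf

\begin{lm}\label{exact}
If $R_1(Z)$ is spanned by $k^*\cdot R(Z)$, then the kernel of $\tr$
consists of pull-backs from $Z$.
\end{lm}
\bpf Zero-cycles on a conic are determined by their degree. Sorting
cycles on $Z\times C$ by the dimension of their image therefore gives
$$A^{j+1}(Z\times C)/A^{j+1}(Z)=
\mathrm{coker}\Big(\bigoplus_{Z^{(j-1)}}N_1\rarr
\bigoplus_{Z^{(j)}}N_0\Big).$$
By the long exact sequence of $N_*\subset K^M_*$, the kernel of the map
from this group to $A^j(Z)$ consists of boundaries of classes in
$R_1(Z)$. Classes in $k^*\cdot R(Z)$ lift to $K_*^M$, so their boundaries
vanish.
\epf

The next lemma is Duflot's argument [D], in the form given by Broto and
Henn [BH]. Recall that
$A^*(Z\times B\mu_2^m)=A^*(Z)[t_1,\ldots,t_m]/(2t_i)$.

\begin{lm}\label{duflot}
Let $\gamma:Z\times B\mu_2^m\rarr Z$ restrict to the identity of $Z$. Let
$\mathcal N\subset A^*(Z)/2$ be a graded subgroup with
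$\gamma^*\mathcal N\subset\mathcal N[t]$, and let $\mathcal M$ be the
quotient. Let $a_1,\ldots,a_m$ be homogeneous classes of positive degree.
Assume that $\gamma^*a_i$ is a monic polynomial in $t_i$ whose
coefficients preserve $\mathcal N$. Then $\mathcal M$ is free over
$\F_2[a_1,\ldots,a_m]$.
\end{lm}
\bpf Let $a_i$ act on $\mathcal M[t]$ by $\gamma^*a_i$. Filter by the
degree in $\mathcal M$. On the graded pieces $a_i$ acts as a power of
$t_i$, so $\mathcal M[t]$ is free. The maps $\gamma^*$ and $t\mapsto 0$
make $\mathcal M$ a graded direct summand.
\epf

\section{$B\G\times C$}
\label{conic}
Write $Q\otimes\oh_C=End(W)$, where $W$ is geometrically $\oh(1)^2$. Let
$L=\det W$ and $\lambda=c_1(L)$. Then $A^*(C)=\Z\oplus\Z\lambda$ and
$\tr(\lambda)=2$. By Morita equivalence, $B_m\times C$ is the stack over
$C$ of rank $2m$ bundles $V=E\otimes_QW$ with a non-degenerate quadratic
form $q:V\rarr L$. It is open in a vector bundle over $B\GL(2m)\times C$.
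Its Chow ring is therefore generated by $\lambda$ and the $c_i(V)$.
Geometrically $V=V_0\otimes\oh(1)$, where $V_0$ is the standard
representation.

\begin{lm}\label{basic}
There is a ring map $a\mapsto a'$ from $\Omega$ to $A^*(X\times C)$ such
that the basic classes are the $a'+\lambda b'$ with $a\in\Omega$,
$b\in S$. The geometric image of $a'+\lambda b'$ is
$a+(\partial a+2b)\pt$. The basic classes on $X$ map isomorphically onto
$\Lambda$.
\end{lm}
\bpf Set $c_{2i}'=c_{2i}(V)$ and
$c'_{2i+1}=c_{2i+1}(V)-(m-i)\lambda c_{2i}(V)$. The isomorphisms
$\det V\cong L^m$ and $V\cong V^*\otimes L$ give
$$c_1'=0,\qquad 2c'_{2i+1}=0,\qquad (n-2i-1)\lambda c'_{2i+1}=0.$$
So $\lambda c'_{odd}=0$. The first two claims follow by expanding
$c(V_0\otimes\oh(1))$. In particular, a basic class on $X\times C$ is
determined by its geometric image.

By Lemma \ref{frame}, $R(B_m)$ is generated by the classes
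$v_i=c_{4i}(E)$. Their geometric images lie in $c_{2i}^2+2S$. So a basic
class on $X$ has the form $g(v)+\tr(a'+\lambda b')$, and the geometric
images fill $\Lambda$. Suppose the image is $0$. Then $g$ is divisible by
$2=\tr(\lambda)$, so we may assume $g=0$. It follows that $b=0$ and
$\partial a=0$. The homology of $\partial$ on $\Omega/2$ is
$P\oplus c_2P$. Hence $a=a_0+c_2a_1$ with $a_0,a_1\in\Lambda$. The classes
$a_i'$ are pull-backs of basic classes on $X$, as their geometric images
show. Finally, $\tr(c_2')\in A^1(X)=0$. So $\tr(a')=0$.
\epf

We identify the basic classes on $X$ with $\Lambda$. Then
$\tr(a')=\partial a$ and $\tr(\lambda b')=2b$.

On $B_m^1\times C$, one component of the bundle of maximal isotropic
subspaces $\cL\subset V$ is distinguished. Let $\pi$ be its projection and
set
$$y=y_m=\pi_*\big(c_m(\cL)\,c_{top}(T_\pi)\big).$$
For $m\geq 2$, the geometric image is the class $y$ of (\ref{split}).
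Indeed, by localization both restrict to $2^{m-1}x_1\cdots x_m$ on the
torus, with no $\pt$ term. The difference lies in the ideal $(c_{odd})$,
on which multiplication by $c_3$ is injective. But $\pi^*c_3=0$, so $c_3$
kills both classes.

Let $\cE(M^\delta)$ be the quotient of $A^*(M^\delta\times C)$ by the
basic classes. The group $\cE_0=\cE(\Spec K)=A^*(C_K)/A^*(C)$ is
$$\text{(a) } 0,\qquad \text{(b) } \Z\oplus\Z\lambda,\qquad
\text{(c) } \Z/2\cdot\pt.$$

\begin{lm}\label{euler}
Let $M=B_{m_1}\times\cdots\times B_{m_r}$ with $\sum m_i=m\geq 1$. Let
$S_M$ be the polynomial ring on the even Chern classes of the bundles
$V_1,\ldots,V_r$. Then $\beta\otimes a\mapsto (y*\beta)a$ is an isomorphism
$\cE_0\otimes S_M\rarr\cE(M^\delta)$. Moreover $y_i*y_j=\pm y_{i+j}$
modulo basic classes.
\end{lm}
\bpf Let $M'$ be any stack with a discriminant. Over
$B_j\times M'\times C$, stratify the complement of the zero section of $V$
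by the vanishing of $q$, as in [MV]. The open stratum is
$$B\Or(2j-1)\times M'\times L^\times=
B\SO(2j-1)\times B\mu_2\times M'\times L^\times.$$
The double cover is a section of the projection which forgets $B\mu_2$.
So all classes on it are basic. The closed stratum has the Chow groups of
$B_{j-1}\times M'\times C$, and likewise for its cover. We obtain a
surjection of degree $1$,
\begin{equation}\label{step}
\cE\big((B_{j-1}\times M')^\delta\big)\rarr
\cE\big((B_j\times M')^\delta\big)/c_{2j}(V).
\end{equation}
If $j=1$, the map (\ref{step}) is bijective. To see this, note that $q$
gives a flat map from the cover of $V\setminus 0$ to the total space
$M'\times L$. It is an isomorphism off the zero section, and it is
$M'^\delta\times C\rarr M'\times C$ over the zero section. So the source
of (\ref{step}) is the cokernel of $q^*$. The image of $q^*$ is the ring
of basic classes, since on the cover $c_1(V)-\lambda$ comes from $M'$.

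Iterating (\ref{step}), we find one class $y_0\in A^m(M^1\times C)$ such
that the classes $y_0*\beta$ generate $\cE(M^\delta)$ over $S_M$. For
$M=B_1^m$, we can take $y_0=y_1*\cdots*y_1$. This restricts to
$2^{m-1}x_1\cdots x_m$ on the torus over a geometric point of $C$. Basic
classes restrict to polynomials in the $x_i^2$. Hence the degree $m$ part
of $\cE((B_1^m)^1)$ is $\Z y$. For general $M$, the degree $m$ part of
$\cE(M^1)$ is cyclic and maps onto $\Z y$. So we can always take $y_0=y$.
The last claim of the lemma now follows by restriction to the torus.

Injectivity in case (b) is also seen on the torus. In case (c), first let
$M=B_1^m$ and $b_i=c_2(V_i)$. The group $\cE(M^\delta)$ is killed by $2$,
and $\cE(M^\delta)/(b_1,\ldots,b_m)=\cE_0$. Apply Lemma \ref{duflot} to
the map $\gamma$ which tensors each $E_i$ with a $\mu_2$-line bundle. It
shows that $\cE(M^\delta)$ is free over $\F_2[b_1,\ldots,b_m]$. The
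general case follows by restriction to $B_1^m$.
\epf

The generation argument applies equally to a split algebra $Q$. If $K$ is
then a field, $\cE_0=0$ and $A^*(B\G)=\Omega$. If $K=k\times k$, then
$B\G=B\SO(n)$.

Return to a division algebra $Q$. Let $I\subset A^*(X)$ be the kernel of
restriction to $\bar k$. By Lemma \ref{basic}, $I\cap\Lambda=0$. Let
$\hat y=y$ in case (b) and $\hat y=y*\pt$ in case (c). This class has
degree $d$. Define
$$\eta(a)=\tr(\hat y a'),\qquad a\in S.$$
The map $\eta$ is $S^{(2)}$-linear. We claim
\begin{equation}\label{eta}
\hat y\,c'_{odd}=0,\qquad \eta(S)\subset I,\qquad
(\Lambda_++I)\cdot\eta(S)=0.
\end{equation}
In case (b), Lemmas \ref{basic} and \ref{euler} show that classes on
$X\times C$ are determined by their geometric images. So $I$ kills all
transfers, and (\ref{eta}) follows from $y\,\partial a=0$. In case (c),
$X_K=B\SO(n)$ and $\eta(a)=N_{K/k}(ya)$. Conjugation changes the sign of
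$y$, so $\eta(a)\in I$. Since $2\hat y$ is basic, $2\eta(a)=0$. The rest
follows from the projection formula and (\ref{split}) over $K$.

\section{\bf{Diagonal Forms}}
\label{diag}
The conic $C$ lies in the projective plane of pure quaternions. Let $\Pi$
be its complement, with discriminant $u^2$. Let $D_m=(\Pi^m)^\delta$, and
let $h_i$ be the hyperplane classes. Let $\epsilon_2\in R((\Pi^2)^1)$ be
the class of the locus where $u_1$, $u_2$ are proportional and $t=u_1u_2$.
Give $\PGL_1(Q)\subset\proj(Q)$ the discriminant $\Nrd$. The following is
a form of the Cayley trick.

\begin{lm}\label{cayley}
Let $M$ be a smooth variety with a discriminant. Let
$T=(\PGL_1(Q)\times M)^\delta$, and let
$\mu:(\Pi^2\times M)^\delta\rarr T$ be induced by multiplication. Then
$$R_*\big((\Pi^2\times M)^\delta\big)=
\mu^*R_*(T)+h_1\mu^*R_*(T)+\epsilon_2*R_*(M^\delta).$$
\end{lm}
\bpf The quaternion $u_1^{-1}g$ is pure if and only if
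$\mathrm{Trd}(u_1g)=0$. This equation defines a divisor
$\iota:\mathcal D\subset T\times\proj^2$, of class $\zeta$ say. Up to a
negligible set, $\mathcal D$ is $(\Pi^2\times M)^\delta$. The locus $g=1$
in $T$ is $M^\delta$. The complement of $\mathcal D$ is an
$\mathbf A^2$-bundle over $T\setminus M^\delta$.

Let $x\in R_*(\mathcal D)$. Write
$\iota_*x=a_0+\zeta a_1+\zeta h_1a_2$ with $a_i\in R_*(T)$. After
subtracting $\mu^*a_1+h_1\mu^*a_2$ from $x$, we have $\iota_*x=a_0$. By
homotopy invariance, $a_0$ vanishes on $T\setminus M^\delta$. After
subtracting an element of $\epsilon_2*R_*(M^\delta)$, we have
$\iota_*x=0$. Then $x$ is the boundary of a class pulled back from
$T\setminus M^\delta$. So $x\in\epsilon_2*R_*(M^\delta)$.
\epf

Let $\Sigma\subset Q$ be the affine quadric $\Nrd=(-1)^m\delta$. It has a
rational point, so $\Sigma\cong\SL_1(Q)$. Its points at infinity are
negligible, and a tangent hyperplane section is a cone over $C$. Up to
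negligible sets, $\Sigma$ is therefore the union of $\mathbf A^3$ and a
point. So $R(\Sigma)$ has basis $1,\pt$, and the coefficient of $\pt$ is
the degree modulo $2$. Let $\theta_0\in R^3(D_m)$ be the pull-back of
$\pt$ by the map $u_1\cdots u_m/t:D_m\rarr\Sigma$. This class is
compatible with the stabilization which adjoins two equal constant entries.

For the rest of the section, assume case (b) or (c). We have
$D_0=\Spec K$. The surface $D_1$ is the quadric $u^2=\delta t^2$ with $C$
removed. If $d$ is odd, these are negligible. If $d$ is even, $D_0$
consists of two points, and $D_1$ is the union of $\mathbf A^2$ and a
point $\epsilon_1$ up to negligible sets. For even $d$, let
$\epsilon\in R^d(D_m)$ be $\epsilon_2*\cdots*\epsilon_2$ if $m$ is even,
and $\epsilon_2*\cdots*\epsilon_2*\epsilon_1$ if $m$ is odd. Set
$$H=R(\Pi^m)=\F_2[h_1,\ldots,h_m]/(h_i^3),\qquad s=\sum h_i,\qquad
\bar H=H/sH.$$

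\begin{lm}\label{dm}
Let $m\geq 2$. Then $R_1(D_m)$ is spanned by $k^*\cdot R(D_m)$. The
$\bar H$-module $R(D_m)$ has the following presentation.
\begin{enumerate}
\item[(i)] $d=2$: generators $1,\epsilon$, and no relations.
\item[(ii)] $d\geq 4$ even: generators $1,\theta_0,\epsilon$, and
relations of degree $d+1$.
\item[(iii)] $d$ odd: generators $1,\theta_0$, and relations
$\Delta\cdot 1=\Delta\cdot\theta_0=0$, where $\Delta\in\bar H$ has degree
$d-1$.
\end{enumerate}
\end{lm}
\bpf Consider $H$ as a module over $\F_2[s]/(s^4)$. For $m=2$, it is the
sum of the free module on $1,h_1$ and the trivial module on
$\Delta_{12}=h_1^2+h_1h_2+h_2^2$. Let
$\Delta=\Delta_{12}\Delta_{34}\cdots$. Let $\omega=\Delta$ for even $m$
and $\omega=\Delta h_m^2$ for odd $m$. Taking tensor products, we see that
$H$ has $r_m=\lfloor 3^m/4\rfloor$ free summands and
$$\ker s=s^3H\oplus\F_2\omega,\qquad \ker s^3=sH\oplus\F_2\Delta.$$

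Apply Lemma \ref{cayley} with $M=\Pi^{m-2}$. The function
$gu_3\cdots u_m/t$ identifies $T$ with $\Sigma\times\Pi^{m-2}$. Up to
negligible sets, this is a union of $2\cdot 3^{m-2}=r_m-r_{m-2}$ affine
cells. By induction we obtain the claim on $R_1$. We also obtain
$\dim R(D_m)\leq 2r_m$ for odd $d$, and $\dim R(D_m)\leq 2r_m+2$ for even
$d$.

Let $\pi:D_m\rarr\Pi^m$ be the double cover. Then $\pi_*\pi^*=0$, and
$\pi^*s=0$ because $t$ vanishes nowhere. The cover $\pi$ is the pull-back
of $\Sigma\rarr\PGL_1(Q)$ by the multilinear map $u_1\cdots u_m$. Hence
$\pi_*\theta_0=s^3$.

Let $d$ be odd. The class $\Delta$ is represented by a product of
diagonals. Its inverse image maps to $D_0$ or $D_1$, so $\pi^*\Delta=0$.
Conversely, $\pi^*a=0$ implies $as^3=0$. Thus $1$ and $\theta_0$ generate
a free $\bar H/\Delta$-module, of dimension $2r_m$. This proves (iii).

Let $d$ be even. Then $\pi_*\epsilon=\omega$, so the image of $\pi_*$ is
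$\ker s$. If $\pi^*a=0$, then $a$ kills $\ker s$, and $a\in sH$ by
Poincar\'e duality in $H$. The dimension bound gives an exact sequence
$$0\rarr\bar H\rarr R(D_m)\rarr\ker s\rarr 0.$$
For $d=2$, $\ker s$ is free on $\omega$. In general, $\ker s$ has
generators $s^3,\omega$. The relations are $\Delta\cdot s^3=0$ and one
relation expressing each $h_i\omega$ as a multiple of $s^3$. If $m$ is
odd, all have degree $d+1$. If $m$ is even, the first is a consequence of
the degree $d+1$ relations
$$h_1\omega=(\Delta_{34}\Delta_{56}\cdots)\cdot s^3,\qquad
(h_1+h_2)\omega=0,$$
because $h_1\Delta_{12}=(h_1+h_2)^3$.
\epf

Let $Y=(B_1^m)^\delta$ be the stack of diagonal forms. Set
$\nu_i=c_4(E_i)$ and $b_i=c_2(V_i)$. By Lemma \ref{frame},
$$R(Y)/(\nu)=R\big((U_1^m)^\delta\big)=R(D_m)/(h).$$
Lemmas \ref{duflot} and \ref{dm} now give:

\begin{lm}\label{ry}
$R(Y)$ is a free $\F_2[\nu_1,\ldots,\nu_m]$-module. A basis is given by
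lifts of $1$, of $\theta_0$ if $d>2$, and of $\epsilon$ if $d$ is even.
\end{lm}

By Lemma \ref{euler}, $\cE(Y)/(2,\lambda)=\F_2[b_1,\ldots,b_m]\,\hat y$.
Taking the coefficient of $\hat y$ defines a map
$$\psi:A^*(Y\times C)\rarr\F_2[b_1,\ldots,b_m].$$
It vanishes in degrees not congruent to $d$ modulo $2$. In particular,
basic classes of degree $1$ act as $0$ on the target, and $\nu_i$ acts as
$b_i^2$.

\begin{lm}\label{detect}
Let $g\in A^*(Y\times C)$, and suppose $\tr(g)$ is basic. Then $\psi(g)$
lies in the $\F_2[b_1^2,\ldots,b_m^2]$-span of
$$\{1,\,b_1+b_2\}\ \ (d=2),\quad
\{1,b_1,\ldots,b_m\}\ \ (d\geq 4\text{ even}),\quad
\{1\}\ \ (d\text{ odd}).$$
\end{lm}
\bpf The ring $R(B_1^m)$ is generated by the $\nu_i$, so it injects into
$R(Y)$. Hence $\tr(g)$ is the transfer of a basic class, and we may assume
$\tr(g)=0$.

Let $\hat Y=[D_m/\GL_1(Q)^m]$ and $\hat R=R(\hat Y)$. The classes $h_i$
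extend to $\hat Y$, and $Y\rarr\hat Y$ is the product of the corresponding
$\G_m$-bundles. Since $R(B\GL_1(Q))$ vanishes in degrees $1,2,3$, we have
$h_i^3=\tr(g_i)$ for a class $g_i$ of degree $4$ which comes from the
$i^{th}$ factor. The section $t$ gives
$$\textstyle\sum h_i=\pm\sum c_1(\Nrd E_i)=\pm\tr(\sum b_i).$$
So $\hat R$ is an $\bar H[\nu]$-module.

By Lemma \ref{duflot}, the $\nu_i$ form a regular sequence on $\hat R$.
Remove the zero sections of $E_1,\ldots,E_m$ in turn. The localization
sequences give $R_i(\hat Y)/(\nu)=R_i(D_m)$ for $i=0,1$. By Lemma
\ref{dm} and induction on the degree, $\hat Y$ satisfies the hypothesis of
Lemma \ref{exact}. So the sequence
$$0\rarr A^*(\hat Y\times C)/A^*(\hat Y)\stackrel{\tr}{\rarr}
A^*(\hat Y)\rarr\hat R\rarr 0$$
is exact. Take Koszul homology with respect to $h_1,\ldots,h_m$:
\begin{equation}\label{koszul}
H_1(h;\hat R)\rarr A^*(Y\times C)/A^*(Y)\stackrel{\tr}{\rarr}A^*(Y).
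\end{equation}

Since $\hat R$ is free over $\F_2[\nu]$, the presentation of Lemma
\ref{dm} lifts to a presentation of $\hat R$ over $\bar H[\nu]$. By Lemma
\ref{ry}, the relations vanish modulo $(h)$. The group $H_1(h;\bar H)$ is
spanned by $\sum e_i$ and the $h_i^2e_i$, where the $e_i$ are the Koszul
generators. Therefore $H_1(h;\hat R)$ is generated over $\F_2[\nu]$ by
the products of these cycles with the generators of $\hat R$, together
with one cycle for each relation. By (\ref{koszul}), $g$ is a
$\Z[\nu]$-linear combination of classes of three kinds.

(1) Pull-backs of transfers. By Lemma \ref{euler}, the transfers are
spanned by basic classes, the classes $\tr(\hat ya)$, and in case (b) the
classes $\tr(\lambda ya)$, where $a\in\Z[b]$. The map $\psi$ kills
$\tr(\hat ya)_C$ by parity. It kills $\tr(\lambda ya)_C$, which agrees with
$2ya$ on the torus.

(2) Products $x_C\,g_0$, where $g_0$ is $1$, $\sum b_i$ or $g_i$, and
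$x\in A^*(Y)$ is any chosen lift of a basis element of $R(Y)$. Note that
$g_0$ is basic. If $x=1$, then $\psi(x_Cg_0)=0$. If $x$ lifts $\epsilon$,
then $\psi(x_Cg_0)$ is a scalar multiple of $1$, $\sum b_i$ or $b_i^2$. If
$x$ lifts $\theta_0$ and $d$ is even, then $\psi(x_Cg_0)=0$ by parity. If
$d$ is odd, choose the lift of $\theta_0$ to be restricted from
$(B_1^{m+2})^\delta$. Then $x_C$ is basic by Lemma \ref{euler}, and again
$\psi(x_Cg_0)=0$.

(3) Classes whose degree is one more than the degree of a relation. For
even $d\geq 4$, the degree is $d+2$, so the value of $\psi$ is linear in
the $b_i$. For odd $d$, the degree is $d$ or $d+3$, so the value is
constant.
\epf

\section{\bf{Classes in Low Degree}}
\label{low}
Suppose $B_j^\delta$ has a rational point, where $j\geq 1$. Let
$\beta\in H^2_{\text{\'et}}(B_j^\delta,\mu_2)$ be the obstruction to
lifting to the spin group. By [V2], $\beta$ can be viewed in the motivic
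cohomology group $H^{2,2}(\Z/2)$. Apply the operations $Sq^1$ and $Sq^2$
of [V1] in turn, and then the integral Bockstein. The result is a
$2$-torsion class
$$\xi\in H^{6,3}(B_j^\delta,\Z)=A^3(B_j^\delta).$$
Up to classes from $k$, $\beta$ is independent of the base point and
additive in orthogonal sums. $Sq^1$ kills the classes from $k$. Hence
\begin{equation}\label{add}
\xi \text{ restricts to } \xi\times 1+1\times\xi \text{ on }
B_i^{\delta_1}\times B_j^{\delta_2},
\end{equation}
provided both factors have rational points.

On $B\SO(3)$, the same construction yields $c_3$, which is the only
non-zero class of degree $3$. To check this, restrict to $\mu_2^2$ over
$\bar k$. There $\beta=\alpha_1\alpha_2+\alpha_1^2+\alpha_2^2$ with
$Sq^1\alpha_i=t_i$, and the result is $t_1^2t_2+t_1t_2^2\neq 0$. It
follows that the geometric image of $\xi\in A^3(X)$ is $c_3$. Since
$c_3=\partial c_4\in\Lambda$, we can define
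$$\theta=\xi-c_3\in I.$$
This class is compatible with stabilization. For large $m$, $\theta_C$ is
basic by Lemma \ref{euler}, and hence $0$ by Lemma \ref{basic}. So for all
$m\geq 2$,
\begin{equation}\label{theta}
\theta_C=0, \text{ and $\theta$ kills all transfers.}
\end{equation}

On $B_2^1$, the representation $\wedge^2V_0$ is defined over $k$ and
splits as $F\oplus\tilde F$. Let $f=c_2(F)$ and $\tilde f=c_2(\tilde F)$.
As in [P], we may label the summands so that $f$ has geometric image
$c_2-y$. Then $f_C=c_2'-y$. The spin cover is pulled back from that of
$\SO(F)$, and also from that of $\SO(\tilde F)$. Hence
$\xi=c_3(F)=c_3(\tilde F)$.

Up to a negligible set, $U_2$ has two strata. The locus where $h_{11}$ is
invertible is $U_1^2\times\mathbf A^4$. The locus $h_{11}=0$ is
$\GL_1(Q)\times\mathbf A^3$. It has codimension $3$, and its inverse image
in $U_2^1$ consists of two copies $Z^\pm$.

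\begin{lm}\label{four}
\begin{enumerate}
\item[(i)] On $(B_1^2)^1$, the class $\xi-\tr(f_Cb_1)$ is basic.
\item[(ii)] $R(U_2^1)$ has basis $1,f,\xi$. Here $\xi=[Z^\pm]$, and $f$
restricts to $\epsilon_2$ on $(U_1^2)^1$.
\item[(iii)] On $B_2^1$, the class $f\xi$ is basic.
\end{enumerate}
\end{lm}
\bpf On $(B_1^2)^1$, $F$ has the line bundle $\Nrd E_1$ as a summand. Its
class is $c=\tr(b_1)$. Since $c_1(F)=0$, we get $\xi=cf+c^3$. This is (i).

By Lemma \ref{ry}, $R(U_2^1)$ is spanned by $1$, an extension of
$\epsilon_2$, and the $[Z^\pm]$. The sum $[Z^+]+[Z^-]$ is basic, hence
$0$. By Lemma \ref{frame}, it remains to show that $f$ and $\xi$ are not
transfers on $B_2^1$. For $f$, this is clear from the geometric image.
Transfers of degree $3$ are basic, by Lemma \ref{euler} and the equation
$\tr(f_Cc_2')=f\tr(c_2')=0$. But $\psi(f_Cb_1)=b_1$. So $\xi$ is not
basic, by (i) and Lemma \ref{detect}.

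For (iii), we use the conics of [P]. Let $\pi$ be the projection from the
bundle of $Q$-lines $\ell\subset E$. Geometrically this is the
Grassmannian of $2$-planes in $V_0$. The line
$\Nrd\ell\subset F\oplus\tilde F$ is isotropic. Let $-\gamma$ be its
class. It lies in $F$ along a conic bundle of codimension $3$, whose class
is $\gamma^3+\tilde f\gamma+\xi$. On this conic bundle,
$c(F)=1-\gamma^2$. Hence
$$0=(\gamma^3+\tilde f\gamma+\xi)(\gamma^2+f)=
\gamma^5+(f+\tilde f)\gamma^3+\xi\gamma^2+f\tilde f\gamma+f\xi.$$
Multiply by $c_4(\ell)$ and push forward. The class
$\pi_*(c_4(\ell)\gamma^j)$ is basic of degree $j$. It is $1$ for $j=0$, it
is $0$ for $j=1$, and it lies in $\Lambda_+$ for $j=2$. The class
$f+\tilde f=c_2(\wedge^2V_0)$ is basic, and $\xi\Lambda_+\subset\Lambda$
by (\ref{theta}). So $f\xi\in\Lambda$.
\epf

In case (c), $B_1^\delta$ is the classifying stack of the norm one torus
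of $K$. Let $z_1$ be the second Chern class of the $2$-dimensional
representation $K$. Stratifying this representation by the norm shows that
$A^*(B_1^\delta)=\Z[z_1]$. In particular, $\xi=0$ on $B_1^\delta$.

\begin{lm}\label{one}
In case (c), $z_1$ restricts to $\epsilon_1$ in $R(U_1^\delta)$, and
$(z_1)_C=\hat y$ modulo basic classes.
\end{lm}
\bpf By Lemma \ref{euler}, a transfer of degree $2$ is the transfer of a
basic class. Its geometric image is divisible by $2$. So $z_1$ is
non-zero in $R^2(U_1^\delta)$, which is spanned by $\epsilon_1$.

Let $\cL$ be the tautological line bundle over $K$, and let
$\mathrm{Ind}$ denote direct image from $K$ to $k$. Then
$z_1=c_2(\mathrm{Ind}\,\cL)$ and $V=\mathrm{Ind}(\cL(\pt))$. The quotient
$V/\mathrm{Ind}\,\cL$ is $j_*\cL$, where $j$ is the inclusion of the
divisor $B_1^\delta\times\pt$. By Riemann-Roch without denominators,
$c_2(V)=(z_1)_C-j_*c_1(\cL)=(z_1)_C\pm\hat y$.
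\epf

\section{\bf{Chow Calculations}}
We first find generators for $R(X)$. Then we determine the kernel of
$\eta$ and the products.

\begin{lm}\label{block}
Restriction $R(U_m^\delta)\rarr R\big((U_2\times U_{m-2})^\delta\big)$ is
an isomorphism.
\end{lm}
\bpf We may assume $m\geq 3$. The locus where $h$ is non-degenerate on
$Q^2\subset Q^m$ is the product of $(U_2\times U_{m-2})^\delta$ with an
affine space. We show that cycles on the complement vanish in
$R(U_m^\delta)$. Let $\mathcal G$ be the variety of $Q$-lines
$\ell\subset Q^2$. Consider
$$Z_2=\{h(\ell,Q^2)=0\}\ \subset\ Z_1=\{h(\ell,\ell)=0\}\ \subset\
\mathcal G\times U_m^\delta.$$
Every point of the complement at which $Q$ is not split lifts to a point of
$Z_2$ with the same residue field. So it suffices to prove that the
push-forward $R(Z_2)\rarr R(Z_1)$ is zero.

$Z_1$ maps to the stack which classifies a point $\ell\in\mathcal G$, an
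object $E$ of $X$, and an embedding $\ell\rarr E$ as an isotropic direct
summand. Over this stack, $Z_2$ is open in the affine bundle of extensions
$Q^m\rarr E$ which send $Q^2$ into $\ell^\perp$. Therefore all classes on
$Z_2$ extend to $Z_1$. Their push-forwards are multiples of $[Z_2]$. This
is the top Chern class of the bundle on $\mathcal G$ of sesquilinear
pairings $\ell\times Q^2/\ell\rarr Q$. Modulo $2$, its degree is the Euler
characteristic of $\mathcal G_{\bar k}$, which is $6$. Since $\mathcal G$
is an isotropic quadric, a zero-cycle of even degree vanishes in
$R(\mathcal G)$.
\epf

\begin{lm}\label{gen}
Under the hypotheses of Theorem 1, $R(X)$ is a free $P$-module. A basis is
given by $1$, $\theta$, and, if $d$ is even, a class which restricts to
$\epsilon$ on $(U_1^m)^\delta$.
\end{lm}
\bpf We prove by induction that these classes span $R(U_m^\delta)$. The
induction starts as follows. If $K$ is a field, $R(U_0^\delta)$ is spanned
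by $1$. $R(U_2^1)$ is given by Lemma \ref{four}. $R(U_1^\delta)$ is $0$ in
case (b), and is spanned by $1,\epsilon_1$ in case (c). In case (a) it is
spanned by $1$. Indeed, the closure of $D_1$ is then an anisotropic
quadric surface of non-trivial discriminant. Its Chow ring is generated by
the hyperplane class $[C]$ (see [EKM]).

Let $M=U_{m-2}$, and let $T$ be as in Lemma \ref{cayley}. The fibers of
$T\rarr M$ are the quadrics $\Nrd=(-1)^m\delta/\Nrd(h)$ in $Q$. All have
rational points. The closure of a rational point of the generic fiber
gives a class of odd degree on every fiber at which $Q$ is not split. By
localization, this class and $1$ generate $R(T)$ over $R(M)=\F_2$. Now use
the two strata of $U_2$ and Lemmas \ref{cayley}, \ref{four} and
\ref{block}. They show that $R(U_m^\delta)$ is spanned by $1$, one class
of degree $3$, and the classes
$$f*x,\qquad \xi*x\qquad (x\in R(M^\delta)).$$
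We have $f*1=\xi*1=0$ and $1*x=0$, since basic classes of positive degree
vanish and $1*1=2$. In particular, $R^1(U_m^\delta)=0$ and
$\dim R^3(U_m^\delta)\leq 1$ for every $m$.

Next we identify the class of degree $3$. In cases (b) and (c), Lemma
\ref{ry} gives $R^3((U_1^m)^\delta)=\F_2\theta_0\neq 0$. The restriction
from $R^3(U_m^\delta)$ is surjective, since the product of $U_1^m$ with an
affine space is open in $U_m$. So it is bijective. On $U_{m+2}^\delta$,
$\xi$ is non-zero by (\ref{add}) and Lemma \ref{four}(ii). Thus $\xi$
restricts to $\theta_0$ in rank $m+2$, and by stabilization in rank $m$.
In case (a), extend scalars to $k(D_1)$. The algebra $Q$ remains a
division algebra, since a form of dimension $4$ with non-trivial
discriminant is not similar to its norm form. We are then in case (c). So
$\xi=\theta$ spans $R^3(U_m^\delta)$ in all cases.

If $R(M^\delta)$ is not spanned by $1$, then $M^\delta$ has a rational
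point. By (\ref{add}) and the projection formula,
$$\xi*x=\xi\cdot(1*x)-1*(\xi x)=0,\qquad
f*\xi=\xi\cdot(f*1)-(f\xi)*1=0.$$
Only $f*\epsilon$ remains, and the induction is complete. By Lemma
\ref{frame}, the stated classes generate $R(X)$ over $P$. They are
independent by Lemma \ref{ry}, applied over $k(D_1)$ in case (a).
\epf

For even $d\geq 4$, let $w_0\in A^d(Y)$ be the restriction of
$f*\cdots*f$ in case (b), and of $f*\cdots*f*z_1$ in case (c).

\begin{lm}\label{w}
Let $d\geq 4$ be even. There is a class $w\in A^d(X)$ which restricts to
$\epsilon$ and satisfies $w_C=\hat y$. On $Y$, one of the classes
$w\pm w_0$ is the transfer of a basic class.
\end{lm}
\bpf Choose any $w$ which restricts to $\epsilon$. By Lemma \ref{ry} and
parity, $w-w_0$ is the sum of a polynomial in the $\nu_i$ and a transfer.
By Lemma \ref{euler}, this transfer is basic, up to a multiple of
$\tr(\lambda y)$ in case (b). Adjust $w$ by that multiple, so that
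$w-w_0$ is basic. By Lemmas \ref{euler} and \ref{one},
$(w_0)_C=\pm\hat y$ in $\cE(Y)$. Also $\cE(X)\rarr\cE(Y)$ is injective.
After changing the sign of $w$ if needed,
$$w_C=\hat y+a'+\lambda b'.$$
The geometric image has no $\pt$ term. So $b=0$ and $\partial a=0$, and
$a=a_0+c_2a_1$ with $a_0\in\Lambda$ and $a_1\in S^{(2)}$.

Restrict to the torus over $\bar k$ and reduce modulo $2$. The class
$\hat y$ becomes $0$. So does $w_0$, which is the sum of an even number of
congruent conjugates. Transfers of basic classes on $Y$ become $0$, and
$\nu_i$ becomes $x_i^4$. Hence $c_2a_1$ becomes a polynomial in the
$x_i^4$. This forces $a_1$ to be even, so $a\in\Lambda$. Replace $w$ by
$w-a$. Now $w_C=\hat y$, and the basic class $w\pm w_0$ vanishes modulo
$2$ on the torus. It is therefore the transfer of a basic class.
\epf

The relations come from an algebraic version of the Becker-Gottlieb
transfer [BG]. Let $Z$ carry a non-degenerate skew-hermitian $Q$-bundle
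$E$ of rank $m\geq 2$. Let $Z^\sharp$ be the stack of non-degenerate
$Q$-lines $\ell\subset E$. For example,
$X^\sharp=(B_1\times B_{m-1})^\delta$.

\begin{lm}\label{bg}
There is an $A^*(Z)$-linear map $\tau:A^*(Z^\sharp)\rarr A^*(Z)$ which
commutes with flat pull-back and proper push-forward in $Z$. It satisfies
$\tau(1)=m$. For $Z=X\times C$, the classes $\tau(\nu_1^jb_1^i)$ and
$p_{2j+i}$ agree on the torus.
\end{lm}
\bpf Let $\pi$ be the projection from the bundle of all $Q$-lines. Let $e$
be the top Chern class of the bundle of sesquilinear pairings
$\ell\times E/\ell\rarr Q$. Set $\tau(x)=\pi_*(e\tilde x)$, where
$\tilde x$ is any extension of $x$. We must check that $e$ kills the
cycles on the complement of $Z^\sharp$.

Where $\ell$ is isotropic, $h$ is a nowhere vanishing section of the
bundle. The rest of the complement is negligible, so the other cycles are
transfers. On the product with $C$, $\ell$ corresponds to a plane
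$V_1\subset V$, and the bundle is $Hom(V_1\otimes V/V_1,L)$. Cycles on the
complement lift to the space of pairs $\kappa\subset V_1$, where $\kappa$
is a line orthogonal to $V_1$. There the quotient bundle
$Hom(\kappa\otimes V/V_1,L)$ has a nowhere vanishing section. So $e=0$ in
both cases.

The torus fixed points are the planes spanned by two weight vectors. The
class $e$ vanishes at such a point unless the weights are opposite. In
that case it equals the Euler class of the tangent space. The stated
values follow from the localization formula.
\epf

\noindent In particular, $\tau$ preserves basic classes and commutes with
$\tr$.

\begin{lm}\label{rel}
In cases (b) and (c), $\eta(1)=0$. If $d\geq 4$ is even, then
$\eta(p_{2j+1})=0$ for all $j\geq 0$. If $d=2$, then $\eta(c_2)=0$ and
$\eta(c_2c_4)=c_2^2\theta$.
\end{lm}
\bpf Write $\equiv$ for equality modulo basic classes. Since
$I\cap\Lambda=0$, it suffices to prove the congruences. For even
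$i\geq 2$, let $w_i\in A^i(B_i^1)$ be the class of Lemma \ref{w}, or $-f$
if $i=2$. Then $(w_i)_C\equiv y_i$.

If $d$ is even, $\hat y$ is congruent to a pull-back, so $\eta(1)\equiv0$.
In case (c) with $m$ even, $\eta(1)\equiv w_m*\tr(\pt)=w_m*1\equiv 0$. In
case (b) with $m$ odd, we have on $X^\sharp$
$$\eta(1)\equiv\pm\tr(y_1)*w_{m-1}=\pm 1*w_{m-1}\equiv 0.$$
Applying $\tau$ gives $m\eta(1)\equiv 0$. Since $2\eta(1)=0$, we get
$\eta(1)=0$.

Now let $d$ be even, and let $\alpha=\tr(\hat y\,\nu_1^jb_1)$ on
$X^\sharp$. By Lemma \ref{bg} and (\ref{eta}),
$\tau(\alpha)=\eta(p_{2j+1})$. In case (c),
$$\alpha\equiv\nu_1^j\cdot\big((z_1\tr(b_1))*w_{m-1}\big)=0,$$
because $A^1(B_1^\delta)=0$. In case (b) with $m\geq 4$, restrict $\alpha$
to $(B_1^2\times B_{m-2})^1$. By Lemma \ref{four}(i) and (\ref{add}),
$$\alpha\equiv\pm\nu_1^j(\xi*w_{m-2})\equiv\pm\nu_1^j\,\xi\cdot(1*w_{m-2}).$$
This is $\xi$ times a basic class. Applying $\tau$ twice gives
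$$(m-1)\,\eta(p_{2j+1})\in\Lambda+\Lambda\xi=\Lambda+P\theta.$$
The left side is a transfer and lies in $I$. By Lemma \ref{gen}, it is $0$.

If $m=2$, Lemma \ref{four}(i) gives $\alpha\equiv\nu_1^j\xi$. Hence
$\eta(p_{2j+1})=\tau(\nu_1^j)\theta$. The class $\tau(\nu_1^j)$ has image
$p_{2j}$ in $P$. Modulo $2$, we have $p_0=0$, $p_1=c_2$, $p_2=c_2^2$ and
$p_3=c_2^3+c_2c_4$. The cases $j=0,1$ give the two formulas.
\epf

We can now prove Theorem 1. By Lemmas \ref{basic} and \ref{euler}, the
ideal of transfers on $X$ is $\Lambda_+$ in case (a),
$\Lambda_++\eta(S)$ in case (c), and
$\Lambda_++\eta(S)+\tr(\lambda yS')$ in case (b). The class
$\tr(\lambda ya')$ has geometric image $2ya$, and it is the class called
$2ya$ in the theorem. The class $w$ of Lemma \ref{w} is the one called $y$
or $z$. The projection formula and (\ref{eta}) give
$$w\cdot\partial a=\tr(\hat ya')=\eta(\bar a),\qquad
w\cdot 2a=\tr(\lambda\hat ya').$$
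The last class is $0$ in case (c). By Lemmas \ref{gen} and \ref{rel}, the
groups listed in the theorem span $A^*(X)$, and $\eta$ factors through
$J$. By (\ref{split}), $\Lambda$ and the $y$-summand have independent
geometric images. So $I$ is the sum of the remaining groups. In case (a),
Lemma \ref{gen} completes the additive description.

In cases (b) and (c), suppose that $q_1\theta+q_2z+\eta(a)$ becomes basic
on $Y$, where $q_1,q_2\in P$. (The term $q_2z$ is present only if $z$ is.)
Lemma \ref{ry} gives $q_1=q_2=0$. We can then apply Lemma \ref{detect} to
$\hat ya'$, for which $\psi(\hat ya')$ is the symmetric polynomial $a$
modulo $2$. If $d$ is odd, this polynomial lies in $P$. If $d$ is even, it
has the form $g_0+\sum b_ig_i$ with $g_i\in\F_2[b_1^2,\ldots,b_m^2]$. By
symmetry, $g_0\in P$ and $g_1=\sum_j r_jb_1^{2j}$ with $r_j\in P$. So the
polynomial is $g_0+\sum r_jp_{2j+1}$. In both cases $a=0$ in $J$. This
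proves the additive description. It also proves that
\begin{equation}\label{inj}
\text{an element of $I$ which becomes basic on $Y$ is zero.}
\end{equation}

The products with $\eta(S)$, and the products of $\theta$ with transfers,
are given by (\ref{eta}) and (\ref{theta}), with one exception. In case
(b), $w\eta(a)=\tr(y^2a')$ lies in $\Lambda\cap I=0$. Products with
$\tr(\lambda ya')$ are computed on $X\times C$, where classes are
determined by their geometric images. It remains to find $\theta^2$,
$w^2$ and $w\theta$.

For large $m$, $I$ vanishes in degree $6$. By stabilization, $\theta^2=0$
for all $m\geq 2$.

In case (b) with $m$ even, $I$ lies in odd degrees. So $w^2$ is given by
(\ref{split}). In case (c), $z^2\in Pz$ by parity. In $R(Y)$ we have
$z=w_0$. The pull-back of $w_0$ to the cover which defines it is the sum of
an even number of conjugates. These are equal in $R$, since
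$f+\tilde f=2c_2$ is a transfer. By the projection formula, $w_0^2=0$ in
$R(Y)$. Lemma \ref{ry} gives $z^2=0$.

By (\ref{add}), $w_0\xi$ is a sum of terms $f*\cdots*(f\xi)*\cdots$. These
are basic by Lemma \ref{four}(iii). By Lemma \ref{w} and (\ref{theta}),
$(w\pm w_0)\xi$ is also basic. So $w\xi$ lies in $I$ and becomes basic on
$Y$. By (\ref{inj}), $w\xi=0$. Hence $w\theta=wc_3=\eta(c_4)$. This
completes the proof of Theorem 1.

Finally, let $m=2$ and $K=k\times k$. By Lemmas \ref{frame} and
\ref{four}(ii), the classes $1,f,\theta$ generate $R(X)$ over $P$. As
before, $A^*(X)=\Lambda\oplus f(S^{(2)}+2S)\oplus I$ with
$I=P\theta+\eta(S)$. Since $I$ lies in odd degrees, the formula for $f^2$
follows from (\ref{split}). In particular, $f^2\theta=c_2^2\theta$. From
$f_C=c_2'-y$ we get
$$f\cdot\partial a=\partial(c_2a)+\eta(\bar a).$$
Take $a=c_4$. Since $f\xi$ is basic, $\eta(c_4)=f\theta$. Together with
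Lemma \ref{rel}, this determines $\eta$ and gives the stated products. It
also gives $I=P\theta+Pf\theta$.

Suppose $q_1\theta+q_2f\theta=0$ with $q_1,q_2\in P$. By Lemma
\ref{four}(i), the class $\tr\big(y(q_1b_1+q_2c_4')\big)$ is basic on $Y$.
By Lemma \ref{detect}, $q_1b_1+q_2b_1b_2$ lies in the
$\F_2[b_1^2,b_2^2]$-span of $1$ and $b_1+b_2$. Hence $q_1=q_2=0$, and $I$
is the free $\F_2[f,c_4^2]$-module on $\theta$. Theorem 2 follows.

\end{document}
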